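\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Optimal bounds on information flows in holography\\[2mm] and the many flavor limit of ABJM theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In ABJM theory with massive flavors, numerical and few flavor calculations have shown that the mutual information of two strips can vanish in the UV and the IR while being positive at intermediate scales. We prove that this happens in every three-dimensional holographic flow between distinct fixed points that obeys the null energy condition. The critical ratio $\sigma$ of strip separation to strip width satisfies $1\le\sigma(1+\sigma)\le 2R/(R+1)$, where $R$ is the ratio of the UV and IR free energies, and at fixed $R$ its largest value is attained by a thin domain wall. Conversely, the transition curve alone determines the entropic c-function up to normalization. We also show that the excess extensivity of mutual information is always less than $3/2$ times its conformal value, and that this constant is optimal. Finally, we treat the many flavor limit of the ABJM flow. The largest critical ratio saturates strictly below one, and the plateau seen numerically in the extensivity is a D2-brane scaling window, whose extent and height we compute.
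\end{abstract}

\tableofcontents

\section{Introduction}

A renormalization group (RG) flow removes degrees of freedom, and one might expect it to shorten the range over which separated regions share information. Holography allows this expectation to be tested at strong coupling. At leading order the mutual information of two strips of width $l$ drops to zero at a critical separation $s$ \cite{Ryu,Headrick}, which gives a sharp measure of that range. In a three-dimensional CFT the critical ratio is $s/l=1/\varphi$, where $\varphi=(1+\sqrt5)/2$ \cite{BenAmi}.

Balasubramanian, Jokela, P\"onni and Ramallo \cite{BJPR} followed this transition along the flow of ABJM theory \cite{ABJM} with massive unquenched flavors \cite{Conde,Bea}. Working numerically and at first order in the number of flavors, they found that the critical ratio rises above $1/\varphi$ at intermediate scales. The mutual information at fixed $s/l$ can therefore switch on and then off again. They also showed that it can be more super-extensive than in a CFT. Their numerics suggested that for many flavors the peak of the critical ratio saturates and a new regime of nearly constant extensivity appears, and they left this limit open. Related behavior has since been found for the entanglement wedge cross section \cite{JP} and in another non-conformal background \cite{AliAkbari}. These are studies of particular geometries. As far as we know, it has not been determined how general the effects are or how large they can be. Other recent work on flows concerns bulk c-functions \cite{Covariant} and entropy inequalities on the light cone \cite{BaoFerko}.

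Our goal is to answer both questions for all flows that obey the null energy condition. The starting point is the monotonicity of the strip c-function, which is due to Myers and Singh \cite{MS}. It implies that conformal theories minimize the critical ratio. We then find the geometry that maximizes the ratio for given endpoints. This turns out to be a thin wall, of the kind used as a model of flows in \cite{AJ,MS}. (Geometries with extreme IR regions were used in \cite{Ju} to redistribute entanglement in other states.) We go on to invert the map from flows to transition curves, to bound the extensivity, and to take the many flavor limit of the ABJM flow. All entropies are computed with the classical Ryu-Takayanagi formula, and all arguments are analytic.

\section{Background solution}\label{sec:background}

Consider a Poincar\'e invariant vacuum in $2+1$ dimensions. As in \cite{BJPR}, the minimal surface of a strip is translation invariant along the strip and fills the internal space. The entropy per unit length then has the form
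\be\label{eq:area}
S=\int w(z)\sqrt{dz^2+dx_1^2}\ ,
\ee
where the four-dimensional Einstein metric is $4G_4\,w(z)(dz^2+dx_{1,2}^2)$ and the boundary is at $z=0$. We define
\be
\psi=w^{-1/2}\ ,\qquad L(\psi)=\frac{dz}{d\psi}\ ,\qquad \nu=-\frac{d\log L}{d\log\psi}\ .
\ee
In $AdS_4$, $L$ is the curvature radius in units of $\sqrt{4G_4}$. The null energy condition is $d^2\psi/dz^2\ge0$, which says that $L$ does not increase toward the IR \cite{FGPW}. By a \emph{flow} we will mean any non-increasing function $L(\psi)$ on $(0,\infty)$ with finite positive limits $L_{UV}$ and $L_{IR}$. The ratio of the sphere free energies of the two fixed points is $R=L_{UV}^2/L_{IR}^2$.

\paragraph{The massive ABJM flow: } The string frame metric of \cite{Bea} is
\be
ds^2_{10}=h^{-1/2}dx_{1,2}^2+h^{1/2}\Big[e^{2g}\frac{dx^2}{x^2}+e^{2f}ds^2_{\mathbb S^4}+e^{2g}ds^2_{\mathbb S^2_f}\Big]\ ,\qquad q=e^{2f-2g}\ .
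\ee
The flavors enter through $\eta=1+\hat\epsilon\,(1-x^{-2})\,\Theta(x-1)$, with $\hat\epsilon=3N_f/4k$. We write $\eta_0=1+\hat\epsilon$ and $\lambda=N/k$. The solution is built from a function $W(x)$ that obeys
\be\label{eq:master}
W''+4\eta'+(W'+4\eta)\,\frac{W'+10\eta}{3W}-\frac{W'+4\eta+6}{x}=0\ .
\ee
In terms of $W$ and $Y(x)=\int_x^\infty x'e^{-3g}W^{-2}dx'$ one has \cite{Bea}
\be\label{eq:functions}
\begin{aligned}
q&=\frac{3W}{x(W'+4\eta)}\ ,& e^g&\propto \frac{x}{W^{1/3}}\exp\Big[\frac23\int^x\frac{\eta\,dx'}{W}\Big]\ ,\\
h&=4\pi^2\lambda\,e^{-g}(W'+4\eta)\,Y\ ,\qquad& e^\phi&=\frac{12\,e^gh^{1/4}}{k\,(W'+4\eta)}\ .
\end{aligned}
\ee
The data in (\ref{eq:area}) are $w\propto h\,e^{4f+2g-2\phi}$ and $dz=-e^gh^{1/2}dx/x$.

Let a dot denote $d/d\tau$, with $\tau=\log x$, and set
\be
\xi=\frac{6}{W'+4\eta}\ ,\qquad \mu=\eta\,\xi\ ,\qquad j=-\frac{\dot Y}{Y}\ ,\qquad c=1+\frac{3-\mu}{q}\ .
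\ee
Equations (\ref{eq:master}) and (\ref{eq:functions}) become
\be\label{eq:system}
\dot q=4-2q-\mu-\xi q\ ,\qquad \frac{\dot\xi}{\xi}=\frac{1+\mu}{q}-1-\xi\ ,\qquad \frac{dj}{d\tau}=j(j-c)\ .
\ee
In the cavity $x\le1$ the solution is $\xi=(1+4\gamma x)^{-1/2}$, $q=2/(1+\xi)$. The constant $\gamma$ is tuned so that the solution tends to the flavored $AdS_4$ fixed point as $x\to\infty$. We take the existence of this background at finite $\hat\epsilon$ from \cite{Bea}; Appendix~\ref{app:many} proves it for large $\hat\epsilon$.

Appendix~\ref{app:nec} shows that
\be\label{eq:nu}
\nu=\frac{2Q}{\Omega^2}\ ,\qquad \Omega=\frac{\dot w}{w}=2+\frac{2-\mu}{q}+\frac{\xi-j}{2}>0\ ,
\ee
where $Q$ is a sum of three squares and of $\xi\dot\eta/q$. Massive ABJM theory is thus a flow in our sense for every $\hat\epsilon>0$, and $L$ is strictly decreasing outside the cavity. Its ratio $R$ grows like $\hat\epsilon^{1/2}$ for many flavors \cite{Conde}.

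\section{Entanglement entropy of strips}\label{sec:strip}

An extremal surface of (\ref{eq:area}) that turns around at $\psi_*$ has conserved momentum $p=\psi_*^{-2}$ and width
\be\label{eq:width}
\ell(p)=a\,\psi_*\langle L\rangle\ ,\qquad \langle L\rangle=\frac2a\int_0^1\frac{y^2\,L(\psi_*y)}{\sqrt{1-y^4}}\,dy\ .
\ee
Here $a=2\sqrt2\,\pi^{3/2}/\Gamma(\frac14)^2\approx1.198$ is such that $\langle 1\rangle=1$. We remove the divergence of the area by subtracting two vertical sheets. What remains is $V(p)+p\,\ell(p)$, with
\be\label{eq:V}
V(p)=2\int_0^\infty\Big[\sqrt{(\psi^{-4}-p^2)_+}-\psi^{-2}\Big]L(\psi)\,d\psi
\ee
and $(y)_+=\max(y,0)$. Since $V'=-\ell$, the critical points of $V(p)+pl$ are the extremal surfaces of width $l$, and the critical values are their areas. This function decreases near $p=0$ and increases at large $p$. Therefore
\be\label{eq:legendre}
S(l)=\min_{p\ge0}\,\big[V(p)+p\,l\big]\ ,
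\ee
even when several surfaces compete. It follows that $S$ is increasing and concave, and that $S'(l)$ is the minimizing $p$ wherever the latter is unique. The turning point of the minimal surface increases strictly with $l$.

The c-function of \cite{MS,LM} is
\be
\F(l)=l^2S'(l)=a^2\langle L\rangle^2\ .
\ee
It is non-increasing because $L$ is, which is the result of \cite{MS}, and its limits obey $\F_{UV}/\F_{IR}=R$. It decreases strictly once the surface leaves the region where $L=L_{UV}$. Indeed, if $\langle L\rangle$ is the same at $\psi_1<\psi_2$, then $L(\psi_1y)=L(\psi_2y)$ for almost all $y<1$, and iterating gives $L=L_{UV}$ on $(0,\psi_2)$.

We will need three further properties of (\ref{eq:legendre}).

\paragraph{Scaling: } Rescaling $L$ or $\psi$ by a constant only rescales $S$ and $l$ by constants.

\paragraph{Continuity: } Suppose that $L_n\to L$ almost everywhere, with $L_n\le C\max(1,\psi^{-1/7})$. The modulus of the bracket in (\ref{eq:V}) is at most $\min(p^2\psi^2,\psi^{-2})$. Hence $V_n\to V$ uniformly for bounded $p$, and $V_n\ge-C'(p^{1/2}+p^{4/7})$. The minimizers stay bounded, so $S_n\to S$ uniformly on compact ranges of $l$.

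\paragraph{The hard wall: } A \emph{thin wall} is a flow with $L=L_{UV}$ for $\psi<\psi_0$ and $L=L_{IR}$ for $\psi>\psi_0$. Take $\psi_0=L_{UV}=1$ and let $R\to\infty$. Then $V=2-2a\sqrt p$ for $p\ge1$, while $V$ is concave on $[0,1]$ with $V(0)=0$. This gives
\be\label{eq:hard}
S\to\min\Big(0,\,2-\frac{a^2}{l}\Big)\ ,
\ee
whose c-function is the single step $a^2\,\Theta(a^2/2-l)$.

\section{The flow of mutual information}

\subsection{Mutual information transitions}\label{sec:transitions}

Take $m$ strips of width $l$ with gaps $s=\sigma l$. Their minimal surface is either fully disconnected or fully connected \cite{BenAmi}. The entropy of their union is therefore $mS(l)-(J_m)_+$, where $T=ml+(m-1)s$ is the total width and
\be\label{eq:Jm}
J_m=mS(l)-(m-1)S(s)-S(T)=(m-1)\int_s^l\F\,\frac{du}{u^2}-\int_l^T\F\,\frac{du}{u^2}\ .
\ee
In particular the mutual information of two strips is $(J_2)_+$. As $\sigma$ goes from $0$ to $1$, $J_m$ decreases strictly from $+\infty$ to a negative value. It has a single zero, which we call $\sigma_m(l)$.

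Let $\F_<$ and $\F_>$ be the averages of $\F$ over $(s,l)$ and $(l,T)$ with weight $du/u^2$. The equation $J_m=0$ becomes
\be\label{eq:exact}
\frac{\sigma_m(1+\sigma_m)}{(1-\sigma_m)\big(m+(m-1)\sigma_m\big)}=\frac{\F_<}{\F_>}\ .
\ee
The left side increases with $\sigma_m$, and the right side lies between $1$ and $R$. Hence $\sigma_m$ is never below its conformal value $(\sqrt{1+m^2}-1)/m$. For two strips we write $\sigma_c=\sigma_2$ and obtain
\be\label{eq:bounds}
1\ \le\ \sigma_c(1+\sigma_c)=\frac{2\F_<}{\F_<+\F_>}\ \le\ \frac{2R}{R+1}\ .
\ee
The lower bound is the statement $\sigma_c\ge1/\varphi$.

The curve $\sigma_m(l)$ tends to the conformal value at both ends, since $\F_</\F_>\to1$ there. If $R>1$, then $\F$ is strictly decreasing at all sufficiently large widths, so the curve lies strictly above the conformal value at large finite $l$. Thus \emph{in every flow with $R>1$ there is an interval of ratios $s/l$ for which the mutual information vanishes at small and large $l$ and is positive at some intermediate $l$}. In massive ABJM theory $\F$ is strictly decreasing everywhere, so $\sigma_c(l)>1/\varphi$ for all $l$ and all $\hat\epsilon>0$.

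\subsection{The largest critical separation}\label{sec:wall}

The upper bound in (\ref{eq:bounds}) uses only the monotonicity of $\F$, but not every monotonic function comes from a geometry. To find the optimal bound, fix $R=r^2>1$ and let $\mathcal C$ be the convex cone of flows with $L_{UV}\le rL_{IR}$. Let $\sigma_{\max}(R)$ be the supremum of $\sigma_c(l)$ over $\mathcal C$ and $l$. We will show that \emph{the supremum is attained, and only by thin walls with $L_{UV}=rL_{IR}$}.

By scaling we can set $l=L_{IR}=1$. Any sequence of monotonic functions with values in $[1,r]$ has a pointwise convergent subsequence, so by continuity a maximizer $\hat L$ exists. Put $s=\sigma_{\max}$ and $T=2+s$. Then $J_2(1,s)\le0$ throughout $\mathcal C$, with equality at $\hat L$.

\paragraph{The first variation: } For the flow $\hat L$, choose minimizers $p_s$ and $p_T$ of (\ref{eq:legendre}) for the widths $s$ and $T$. Let $\Pi$ be the set of all minimizers for width $1$. It may contain several points, and it is a compact subset of $(p_T,p_s)$.

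Now deform $\hat L$ to $\hat L+\varepsilon(L-\hat L)$ with $L\in\mathcal C$, and recall that $V$ is linear in $L$. The entropies $S(s)$ and $S(T)$ increase by at most the changes in $V(p_s)$ and $V(p_T)$. To first order in $\varepsilon$, $S(1)$ changes by the minimum over $\Pi$ of the change in $V(p)$. Since $J_2$ cannot become positive,
\be
\min_{p\in\Pi}\int_0^\infty K_p\,(L-\hat L)\,d\psi\le0\ ,
\ee
where, with $w=\psi^{-2}$,
\be
K_p=2\sqrt{(w^2-p^2)_+}-\sqrt{(w^2-p_s^2)_+}-\sqrt{(w^2-p_T^2)_+}\ .
\ee
The minimax theorem \cite{Sion} allows one to exchange the supremum and minimum of a bilinear function on two convex sets, one of which is compact. We apply it to $\mathcal C$ and the probability measures on $\Pi$. It provides one measure, whose averages we denote by a bar, such that $\int\overline K\,(L-\hat L)\,d\psi\le0$ for all $L\in\mathcal C$. Because $\mathcal C$ is a cone, this means
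\be\label{eq:firstorder}
\int_0^\infty\overline K L\,d\psi\le0\quad\text{on }\mathcal C\ ,\qquad \int_0^\infty\overline K\hat L\,d\psi=0\ .
\ee

\paragraph{The sign of the kernel: } The kernel vanishes for $\psi\ge\psi_T=p_T^{-1/2}$. For smaller $\psi$ define
\be
t=\frac{p_s^2-p_T^2}{w^2-p_T^2}\ ,\qquad \beta=\frac{p^2-p_T^2}{p_s^2-p_T^2}\in(0,1)\ .
\ee
The variable $t$ increases from $0$ to $\infty$ with $\psi$, and $\overline K$ has the sign of
\be
G(t)=2\,\overline{\sqrt{(1-\beta t)_+}}-\sqrt{(1-t)_+}-1\ .
\ee
For $t\le1$ we use $\sqrt{1-t}=1-\sum_{n\ge1}c_nt^n$, where all $c_n>0$, to write
\be
G(t)=\sum_{n\ge1}c_n\big(1-2\,\overline{\beta^n}\big)\,t^n\ .
\ee
The factor $1-2\overline{\beta^n}$ increases to $1$ with $n$. If $n_0$ is the first index at which it is non-negative, then $t^{-n_0}G$ is strictly increasing on $(0,1]$. For $t\ge1$, $G$ decreases strictly until it reaches $-1$.

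As $\psi$ grows, $\overline K$ is therefore negative, then positive, then negative. Either of the first two ranges may be absent, and the zeros are isolated. Hence $\Phi(\psi_0)=\int_0^{\psi_0}\overline K\,d\psi$ has at most one local maximum in $(0,\psi_T)$, and $\Phi(\infty)<\max\Phi$.

\paragraph{The maximizer: } Every element of $\mathcal C$ is a positive superposition of the profiles $1+(r-1)\Theta(\psi_0-\psi)$ with $\psi_0\ge0$. By (\ref{eq:firstorder}),
\be
\Phi(\infty)+(r-1)\,\Phi(\psi_0)\le0\ ,
\ee
with equality for the values of $\psi_0$ that occur in $\hat L$. These values maximize $\Phi$, and $\Phi(\infty)=-(r-1)\max\Phi$. Combining this with $\Phi(\infty)<\max\Phi$ gives $\max\Phi>0=\Phi(0)$. The maximum is then attained at a single point $\psi_0>0$. So $\hat L$ is a thin wall with $L_{UV}=rL_{IR}$, as claimed.

Thus $\sigma_{\max}(R)$ is the peak of a single curve, obtained from (\ref{eq:width}) and (\ref{eq:V}) in terms of elliptic integrals. Thin walls are limits of smooth flows with the same endpoints, so smoothness does not improve the bound. Also $\sigma_{\max}\to1$ as $R\to\infty$, because the hard wall (\ref{eq:hard}) has $J_2>0$ at $l=a^2/2$ for every $s<l$. The range of critical ratios over all flows is therefore exactly $1/\varphi\le\sigma_c<1$.

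\subsection{c-functions from the transition curve}\label{sec:inverse}

The curve $\sigma_c(l)$ records only where the mutual information vanishes. Nevertheless \emph{it determines the entropy up to normalization}. Define an operator on functions of the width by
\be
(\mathcal Pf)(l)=\tfrac12\Big[f\big(\sigma_c(l)\,l\big)+f\big((2+\sigma_c(l))\,l\big)\Big]\ .
\ee
We claim that
\be\label{eq:inverse}
-\frac{S(l)}{\F_{UV}}=\lim_{n\to\infty}\mathcal P^n\Big(\frac1l\Big)\ ,
\ee
and that the sequence on the right is non-increasing.

The operator $\mathcal P$ preserves inequalities, and the transition condition is $\mathcal PS=S$. From $\sigma_c\ge1/\varphi$ and $2+1/\varphi=\varphi^2$ we get
\be
\mathcal P(l^{-1})\le l^{-1}\ ,\qquad \mathcal P(l^{-1/2})\le\rho\,l^{-1/2}\ ,\qquad \rho=\tfrac12\big(\varphi^{1/2}+\varphi^{-1}\big)\approx0.945\ .
\ee
The first inequality gives the monotonicity. Since $S(\infty)=0$, the initial error is
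\be
\frac1l+\frac{S(l)}{\F_{UV}}=\int_l^\infty\Big(1-\frac{\F(u)}{\F_{UV}}\Big)\frac{du}{u^2}\ .
\ee
It lies between $0$ and $1/l$, and it is $o(1/l)$ as $l\to0$. For any $\varepsilon>0$ it is thus at most $\varepsilon/l+C_\varepsilon l^{-1/2}$. Applying $\mathcal P^n$ gives
\be
0\le\mathcal P^n\Big(\frac1l\Big)+\frac{S(l)}{\F_{UV}}\le\frac{\varepsilon}{l}+\frac{C_\varepsilon\,\rho^n}{\sqrt l}\ ,
\ee
which proves (\ref{eq:inverse}).

The two-strip phase diagram therefore fixes $\F(l)/\F_{UV}$, and in particular $R$. If the turning point does not jump, the Abel inversion of \cite{Bilson} then gives $L(\psi)$ up to an overall constant rescaling of the area.

\subsection{Flow of extensivity}\label{sec:extensivity}

For three strips with $A$ in the middle, Ref.~\cite{BJPR} defined the extensivity
\be
e=\frac{I(A,B\cup C)}{I(A,B)+I(A,C)}\ .
\ee
We take $\sigma<1/\varphi$, so that $J_2>0$ in every flow. The outer strips are more than $l$ apart and share no mutual information. Then $e=J_3/2J_2=1+M/2J_2$, where
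\be\label{eq:M}
M=J_3-2J_2=2S(2l+s)-S(l)-S(3l+2s)
\ee
is non-negative because $S$ is concave. For $l=1$ and $\F=1$, the values of $J_2$ and $M$ are
\be
J_0=\frac{2(1-\sigma-\sigma^2)}{\sigma(2+\sigma)}\ ,\qquad M_0=\frac{2(1+\sigma)^2}{(2+\sigma)(3+2\sigma)}\ .
\ee

A general c-function is the constant $\F_{IR}$ plus a positive superposition of steps $\Theta(t-u)$, with total weight $\F_{UV}-\F_{IR}$. Both $J_2$ and $M$ are linear in $\F$. At $l=1$ a step with $t\le\sigma$ contributes nothing, and the other steps contribute as follows:
\be\label{eq:table}
\begin{array}{c|c|c}
 & J_2 & M\\ \hline
\sigma\le t\le1 & 1/\sigma-1/t & 0\\
1\le t\le2+\sigma & 1/\sigma-2+1/t & 1-1/t\\
2+\sigma\le t\le3+2\sigma & J_0 & \sigma/(2+\sigma)+1/t\\
3+2\sigma\le t & J_0 & M_0
\end{array}
\ee
The steps with $t<1$ can only lower $e$. Those with $t\ge1$ have $J_2\ge J_0$ and
\be
M\le\frac{1+\sigma}{2+\sigma}=\Big(1+\frac1{2+2\sigma}\Big)M_0\ .
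\ee
If their total weight is $X$, then $X/(\F_{IR}+X)\le1-1/R$. We conclude that
\be\label{eq:ebound}
0\le\frac{e-1}{e_{CFT}-1}\le1+\frac{1-1/R}{2+2\sigma}<\frac32\ .
\ee
The hard wall (\ref{eq:hard}) with its step at $t=2+\sigma$ saturates the upper bound for $R\to\infty$, at each $\sigma$. With its step at $t=1$ it gives $e\to1$. Taking $\sigma\to0$ shows that the constant $3/2$ is optimal.

The table also tells us which flows start out above the conformal value. The sign of $e-e_{CFT}$ is that of $J_0M-M_0J_2$. Let $\mathcal K(t)$ be this combination for a single step. By (\ref{eq:table}), $\mathcal K$ is supported in $[\sigma,3+2\sigma]$ and changes sign once, from negative to positive, at some $t_0$. Therefore
\be
\widehat{\mathcal K}(\alpha)=\int\mathcal K(t)\,(t/t_0)^{\alpha}\,\frac{dt}{t}
\ee
is strictly increasing in $\alpha$.

Suppose that $\F=\F_{UV}-Cl^\alpha+o(l^\alpha)$ near the UV, with $C,\alpha>0$. Then $e-e_{CFT}$ initially has the sign of $\widehat{\mathcal K}(\alpha)$, provided this is non-zero. For $\alpha=2$ the correction to $S$ is proportional to $-l$. It contributes nothing to $M$ and a positive amount to $J_2$, so $\widehat{\mathcal K}(2)<0$ for every $\sigma$. For $\alpha>2$ the correction $-l^{\alpha-1}$ is strictly concave. As $\sigma\to0$ its contribution to $M$ stays positive and its contribution to $J_2$ stays finite, while $J_0$ diverges. Hence $\widehat{\mathcal K}(\alpha)>0$ at small $\sigma$.

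So \emph{a flow starts out more super-extensive than a CFT for some $s/l$ if and only if $\alpha>2$}. When the leading correction comes from the source of an operator of dimension $\Delta$, one has $\alpha=2(3-\Delta)$ \cite{BJPR}, and the criterion is $\Delta<2$. This explains the excess found in \cite{BJPR}, where the flavors push the dimension of the mass operator below $2$.

The excess cannot persist at all scales. Restoring $l$ and integrating over it gives
\be
\int_0^\infty(J_0M-M_0J_2)\,dl=(\F_{UV}-\F_{IR})\,\widehat{\mathcal K}(0)\ ,
\ee
which is negative whenever $R>1$.

\subsection{Flow of conditional mutual information}

For strips ordered as $A,B,C$ we have $I(A,B|C)=(J_3)_+-(J_2)_+$. Since $J_3\ge2J_2$, this is positive exactly when $\sigma<\sigma_3(l)$. We can now apply Sec.~\ref{sec:transitions} with $m=3$. In every flow with $R>1$, and for $s/l$ slightly above $(\sqrt{10}-1)/3$, the conditional mutual information vanishes in the UV and the IR and is positive at some intermediate scale.

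\section{$N_f\gg k$: the many flavor limit}\label{sec:many}

As $\hat\epsilon\to\infty$ the ratio $R$ diverges, so the bounds above would allow $\sigma_c\to1$. We now show that this does not happen in the ABJM flow. The limit is taken in the supergravity solution, whose curvature is small for $\hat\epsilon\ll\lambda$.

Let $l_q$ be the width of the extremal surface that turns around at $x=1$. Let $\sigma_{D2}\approx0.663$ be the root of
\be\label{eq:sD2}
\sigma^{-4/3}+(2+\sigma)^{-4/3}=2\ .
\ee
This is the critical ratio of the D2-brane geometry \cite{BenAmi}, for which $\nu=1/7$ and $S\propto-l^{-4/3}$. Our results are the following.

\begin{enumerate}
\item At fixed $l/l_q$, $\sigma_c$ converges to a curve $\sigma_\infty(l/l_q)<1$. This curve starts at $1/\varphi$ and tends to $\sigma_{D2}$ from above.
\item In the window $l_q\ll l\ll\hat\epsilon^{3/2}\,l_q$ we have $\sigma_c\to\sigma_{D2}$. For $\sigma<\sigma_{D2}$ the extensivity there tends to
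\be\label{eq:eD2}
e_{D2}=\frac{2\sigma^{-4/3}+(3+2\sigma)^{-4/3}-3}{2\big[\sigma^{-4/3}+(2+\sigma)^{-4/3}-2\big]}\ .
\ee
\item The peak of $\sigma_c$ converges to $\max\sigma_\infty$, which lies strictly between $\sigma_{D2}$ and $1$. Its position in units of $l_q$ stays bounded away from $0$ and $\infty$.
\end{enumerate}
For example, at $s/l=1/2$ the plateau is at $e_{D2}\approx1.35$, compared with $e_{CFT}=25/16$.

The derivation uses three facts about the geometry, which are proved in Appendix~\ref{app:many}.

\begin{itemize}
\item[(a)] For $x\ge1$ the functions $\Omega$ and $\nu$ converge uniformly as $\hat\epsilon\to\infty$, and $\nu$ decays exponentially in $\tau$, uniformly in $\hat\epsilon$. Moreover $\gamma/\hat\epsilon^2$ has a finite positive limit.
\item[(b)] For $x<1$ we have $\nu=\nu_0(\xi)+\mathcal O(x^{5/2})$ and $\Omega=\frac74+\mathcal O(\xi)+\mathcal O(x^{5/2})$, uniformly in $\hat\epsilon$. Here $0\le\nu_0\le\frac17$ and $\nu_0=\frac17+\mathcal O(\xi)$. For all $x$, $\Omega$ lies between two positive constants.
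\item[(c)] The limit at fixed $x$ has the profile $C\psi^{-1/7}+\Delta L$, where the integral $\int_0^\infty\psi^2\Delta L\,d\psi$ converges absolutely and is positive.
\end{itemize}

\paragraph{The limiting curve: } By (a) and (b), $(\nu-\frac17)_+$ has a bounded integral over $\log\psi$. Hence
\be\label{eq:uniform}
1\le\frac{L(\psi_1)}{L(\psi_2)}\le C'\Big(\frac{\psi_2}{\psi_1}\Big)^{1/7}\qquad(\psi_1<\psi_2)\ ,
\ee
with $C'$ independent of $\hat\epsilon$. We may therefore normalize $\psi=L=1$ at any point we like and use the continuity property of Sec.~\ref{sec:strip}. Normalizing at $x=1$ gives $\sigma_c\to\sigma_\infty$, uniformly on compact ranges of $l/l_q$. The limiting geometry is $AdS_4$ in the UV and has a strictly increasing $S$. So $\sigma_\infty$ starts at $1/\varphi$ and is less than $1$.

For the behavior at large $l$, insert (c) into (\ref{eq:V}). Dominated convergence gives
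\be
V(p)=V_{D2}(p)-p^2\int_0^\infty\psi^2\Delta L\,d\psi+o(p^2)\qquad(p\to0)\ .
\ee
The minimizer in (\ref{eq:legendre}) is asymptotic to the D2-brane one, $p\propto l^{-7/3}$. Thus
\be
S=-b_1l^{-4/3}-b_2l^{-14/3}+o(l^{-14/3})\ ,\qquad b_1,b_2>0\ .
\ee
At $\sigma=\sigma_{D2}$ the first term drops out of $J_2$. The second contributes a positive amount, by (\ref{eq:sD2}) and the strict convexity of $y^{7/2}$. Therefore $\sigma_\infty\to\sigma_{D2}$ from above.

\paragraph{The plateau: } By (\ref{eq:width}) and (\ref{eq:uniform}), $l$ equals $\psi L$ at the turning point $x_*$ up to bounded factors. In the cavity,
\be
\frac{d\log(\psi L)}{d\tau}=-\frac{\Omega}{2}(1-\nu)=-\frac34+\mathcal O(\xi)+\mathcal O(x^{5/2})\ .
\ee
The corrections have bounded integrals over $1/\gamma\le x\le1$. In this range $l/l_q$ is thus of order $x_*^{-3/4}$, and it keeps growing for smaller $x_*$. Since $\gamma\sim\hat\epsilon^2$, the window in statement 2 corresponds to $x_*\to0$ with $\gamma x_*\to\infty$. Normalizing at $x_*$, we find from (b) that $L\to\psi^{-1/7}$. This gives $\sigma_c\to\sigma_{D2}$ and (\ref{eq:eD2}).

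\paragraph{The peak: } Consider any sequence with $\hat\epsilon\to\infty$ and $l/l_q\to\infty$, so that $x_*\to0$. Normalize at $x_*$ and pass to a convergent subsequence of profiles. By (b), the limit has $0\le\nu\le\frac17$. Then $\psi_*^{1/7}\langle L\rangle$ is non-decreasing, and by (\ref{eq:width}) so is $l^{1/3}\F(l)$. It follows that $\F(u)\le\F(l)(u/l)^{-1/3}$ for $u<l$, with the opposite inequality for $u>l$. Inserting this in (\ref{eq:Jm}) gives $\limsup\sigma_c\le\sigma_{D2}$.

If instead $l/l_q\to0$, then (a) gives $\sigma_c\to1/\varphi$. Both values are smaller than $\max\sigma_\infty$. The peak must therefore stay in a compact range of $l/l_q$, where the convergence is uniform. This proves statement 3.

\section{Discussion}

We have shown that the non-monotonic mutual information found in \cite{BJPR} occurs in every holographic flow between distinct fixed points that obeys the null energy condition. Conformal theories minimize the critical separation, and thin walls maximize it. The deviation from the golden ratio contains enough information to recover the whole normalized c-function. The extensivity can exceed its conformal value, but only within the bound (\ref{eq:ebound}).

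For many flavors, the peak saturates as conjectured in \cite{BJPR}. The regime of constant extensivity is a D2-brane window that spans a factor $\hat\epsilon^{3/2}$ in length. A natural interpretation is that the heavy quarks induce a Yang-Mills term, which dominates until the Chern-Simons term takes over. Flows with D2-brane regions have been studied with flavors in \cite{FMT} and through strip entanglement in \cite{JS}.

Some questions remain. We do not have closed forms for $\sigma_{\max}(R)$ or $\max\sigma_\infty$, and we do not claim that (\ref{eq:ebound}) is optimal at finite $R$. We have shown that the peak stays at a width of order $l_q$, but not whether it tends exactly to $l_q$, which was also asked in \cite{BJPR}. It would be interesting to know whether disks obey similar bounds.

\appendix

\section{Details of the background}\label{app:nec}

Set $v=1/q$, $y=\mu/2q$ and $\kappa=\xi/2$. Equations (\ref{eq:functions}) and (\ref{eq:system}) give
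\be
\begin{aligned}
\dot g&=1+2y-v\ ,& \dot v&=2v(1+y+\kappa-2v)\ ,\\
\dot f&=y-\kappa+v\ ,& \dot\kappa&=\kappa(2y-2\kappa+v-1)\ ,\\
\dot h/h&=2\kappa-4y-j\ ,& \dot y&=y(1+4y-3v+\dot\eta/\eta)\ ,\\
\dot\phi&=4y-2\kappa+\dot h/4h\ ,\qquad& dj/d\tau&=j(j+2y-3v-1)\ .
\end{aligned}
\ee
Define $e^B=e^gh^{1/2}w^{1/2}$, so that $1/L=\frac12\Omega\,e^{-B}$. Then
\be
\Omega=2+2v+\kappa-2y-\tfrac12j\ ,\qquad \dot B=2+\tfrac32\kappa-y-\tfrac34j\ ,
\ee
and $d(1/L)/d\tau=-\frac12Q\,e^{-B}$ with $Q=\Omega\dot B-\dot\Omega$. Expanding,
\be
\begin{aligned}
Q={}&4+6\kappa-4y-3j+8v^2+\tfrac72\kappa^2+10y^2+\tfrac78j^2\\
&-12vy-2v\kappa-6\kappa y+3yj-3vj-\tfrac32\kappa j+2y\dot\eta/\eta\ .
\end{aligned}
\ee
This can be rearranged as
\be\label{eq:squares}
Q=4\Big(v-\frac\kappa2-\frac j4\Big)^2+2\Big(1+y-v+\frac\kappa2-\frac j4\Big)^2+2\Big(2y-\kappa-v-1+\frac j2\Big)^2+\frac{\xi\dot\eta}{q}\ .
\ee
Since $\dot\eta\ge0$, $1/L$ can only grow from its positive boundary value as $x$ decreases. Hence $\Omega>0$. Finally $d\log\psi/d\tau=-\Omega/2$ gives (\ref{eq:nu}).

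\section{The geometry with many flavors}\label{app:many}

Let $\delta=1/\eta_0$, $\theta=\eta_0\xi$ and $n=\eta/\eta_0$. For $\tau\ge0$ we have $n=1-(1-\delta)e^{-2\tau}$, $\mu=n\theta$ and
\be\label{eq:rescaled}
\dot q=4-2q-\theta(n+\delta q)\ ,\qquad \dot\theta=\theta\Big[\frac{1+n\theta}{q}-1-\delta\theta\Big]\ .
\ee
Matching to the cavity requires $q=2/(1+\delta\theta)$ at $\tau=0$. The system is regular at $\delta=0$, where its UV fixed point is $(q,\theta)=(\frac53,\frac23)$.

\subsection{The limiting solution}

Set $\delta=0$, so that $q(0)=2$ and $q\le2$. In terms of $\Xi=1+\mu-q$,
\be
\dot\theta=\frac{\theta\,\Xi}{q}\ ,\qquad \dot q=5-3q-\Xi\ ,\qquad \dot\Xi=\dot n\theta+\Big(1+\frac\mu q\Big)\Xi+3q-5\ .
\ee
A trajectory with $\theta(0)=\theta_0>\frac23$ starts in the region $\{\theta>\frac23,\ \Xi<0\}$. While it stays there, $q>\frac53$. It can leave through $\Xi=0$, where $\dot\Xi>0$, or through $\theta=\frac23$, where $\dot\theta<0$. It cannot reach the corner, where $q=1+\frac23n<\frac53$. The two kinds of exit therefore occur for disjoint open sets of $\theta_0$.

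Values of $\theta_0$ near $\frac23$ exit through $\theta=\frac23$. The value $\theta_0=2$ exits through $\Xi=0$ before $\tau=1$. Otherwise $\dot\theta\ge-\theta/2$ would give $\theta\ge2e^{-\tau/2}>\frac23$ on $[0,1]$, and $\mu(1)\ge2e^{-1/2}(1-e^{-2})>1$, which makes $\Xi$ positive. Hence some $\theta_0\in(\frac23,2)$ never exits.

On this trajectory $\theta$ decreases to a limit $\theta_\infty$, and $q\to2-\theta_\infty/2$. The equation for $\theta$ then forces $\theta_\infty=\frac23$. This is the limiting solution.

Along it $\mu<q-1$, so $c>4/q\ge2$. Also $Z=q(\frac52-c)=\frac32q+\mu-3$ vanishes at $\tau=0$ and obeys
\be
\dot Z+2Z=\dot n\theta+\mu\Big(\frac{1+\mu}{q}-\frac12\Big)>0\ .
\ee
Thus $c<\frac52$ for $\tau>0$. The definition of $Y$ gives
\be\label{eq:jint}
\frac1{j(\tau)}=\int_\tau^\infty\exp\Big(-\int_\tau^{\tau'}c\Big)\,d\tau'\ .
\ee
It follows that $2<j<\frac52$ for $\tau\ge0$, and that $\Omega=c+1-1/q-j/2>1$.

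\subsection{Large but finite $\hat\epsilon$}

Adding $e^{-2\tau}$ as a third variable makes (\ref{eq:rescaled}) autonomous. At the $\delta=0$ fixed point, the Jacobian in $(q,\theta)$ is
\be
\begin{pmatrix}-2&-1\\-\frac25&\frac25\end{pmatrix}\ ,
\ee
with determinant $-\frac65$. The fixed point is therefore hyperbolic, and its two-dimensional stable manifold depends smoothly on $\delta$.

The off-diagonal entries of the Jacobian are non-positive along every trajectory. Both linearized solutions and differences of solutions thus preserve the cone $\{\Delta q\le0,\ \Delta\theta\ge0\}$. At the fixed point, the left eigenvector of the positive eigenvalue can be chosen strictly positive on this cone. A non-zero vector in the cone therefore cannot decay along trajectories that approach the fixed point.

The tangents and chords of the matching curve $q=2/(1+\delta\theta)$ lie in the cone. So for small $\delta$ this curve meets the stable manifold at most once, and the intersection at $\delta=0$ is transverse. By the implicit function theorem the background exists and is unique for small $\delta$. It converges to the limiting solution uniformly in $\tau\ge0$, and approaches its fixed point at a uniform exponential rate. By (\ref{eq:jint}) and (\ref{eq:nu}) the same holds for $j$, $\Omega$ and $\nu$. Finally $(1+4\gamma)^{-1/2}=\delta\,\theta(0)$ gives $\gamma/\hat\epsilon^2\to1/4\theta_0^2$. This proves (a).

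\subsection{Inside the cavity}

Put $\chi=\xi-\xi^2/2\in[0,\frac12]$. In the cavity
\be
\dot\xi=-\tfrac12\xi(1-\xi^2)\ ,\qquad c=\tfrac52+\chi\ ,\qquad \Omega=3+\chi-\tfrac12j\ .
\ee
For large $\hat\epsilon$, $j$ lies in $[\frac32,3]$ at $x=1$. The equation for $j$ preserves this interval toward the IR, so $\Omega\ge\frac32$.

Let $j_0$ be given by (\ref{eq:jint}) with the cavity solution continued to $x=\infty$. It depends only on $\xi$ and lies in $[\frac52,3]$. The difference $1/j-1/j_0$ has logarithmic derivative $c\ge\frac52$, so it is $\mathcal O(x^{5/2})$. We define $\nu_0(\xi)$ by using $j_0$ in (\ref{eq:nu}).

Write $j_0=\frac52+\zeta$. Then $\dot\zeta=j_0(\zeta-\chi)$, and $\zeta$ is an average of later values of $\chi$:
\be
\zeta(\tau)=\int_\tau^\infty\chi\,j_0\exp\Big(-\int_\tau^{\tau'}j_0\Big)\,d\tau'\ .
\ee
Since $-\frac12\le\dot\chi/\chi\le0$ and $j_0\ge\frac52$, we get $\frac56\chi\le\zeta\le\chi$. Evaluating $\Omega$ and (\ref{eq:squares}) with $j=j_0$ gives
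\be
\begin{aligned}
\Omega&=\tfrac74+\chi-\tfrac12\zeta\ ,\\
Q&=\tfrac7{32}-\tfrac18\zeta+\tfrac14\chi+\tfrac78\zeta^2-\tfrac32\chi\zeta+\chi^2-\tfrac38\xi^2(2-\xi^2)\ .
\end{aligned}
\ee
Therefore
\be
\Omega^2-14Q=\tfrac{21}4\xi^2(2-\xi^2)-\tfrac{14}3\chi^2-12\big(\zeta-\tfrac56\chi\big)^2\ \ge\ \tfrac{21}4\xi^2-5\chi^2\ \ge\ 0\ .
\ee
So $\nu_0\le\frac17$, with $\nu_0=\frac17+\mathcal O(\xi)$. This proves (b).

To prove (c), take $\delta\to0$ at fixed $x<1$, so that $\xi=0$, $c=\frac52$ and $\Omega=3-j/2$. In a suitable normalization,
\be
Y=x^{-5/2}+A\ ,\qquad w^2=x^6\,Y\ .
\ee
The constant $A$ is positive because $j<\frac52$ at $x=1$. Eliminating $x$ from $Yw^{10/7}=(1+Ax^{5/2})^{12/7}$ gives an expansion that converges at large $\psi$,
\be\label{eq:Yexp}
Y=\psi^{20/7}+\tfrac{12}7A+\mathcal O(\psi^{-20/7})\ .
\ee
On the other hand, (\ref{eq:functions}) shows that $\psi^2L\,d\psi=dz/w$ is a positive constant times $dY$ throughout the geometry, and $Y$ vanishes at the boundary. The first term of (\ref{eq:Yexp}) therefore gives the profile $C\psi^{-1/7}$. The remainder has $\psi^2\Delta L=\mathcal O(\psi^{-27/7})$ at large $\psi$, and its integral is a positive multiple of $A$. This proves (c).

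\end{document}
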